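# Adsorption exponents of a collapsed polymer chain interacting with an annealed or a quenched surface adsorbed chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the adsorption free energy near threshold for a self-attracting chain on the 4-simplex lattice whose pinning sites are the monomers of a second chain lying on the surface. In the collapsed phase the free energy exponent is not the inverse of the crossover exponent. If the pinning chain is annealed, the transition is either first order or has exponent $2.129$ or $2.164$. If it is quenched, the exponent is $3.966$ in a range of couplings that widens without bound as the self-attraction grows. The exponents are obtained in closed form from matching upper and lower bounds.

**PACS:** 64.60.Ak, 64.60.Fr, 36.20.Ey
**Keywords:** Polymer, Adsorption, Collapse, Quenched disorder, Fractal.

## 1. Introduction

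A long polymer near an attractive substrate binds to it when the energy of the contacts outweighs the loss of entropy. The usual model is a self-avoiding walk with a Boltzmann factor $\omega$ for each contact [1]. Let $\omega_c$ be the threshold, $\varepsilon=\ln(\omega/\omega_c)$, $M$ the mean number of contacts of a chain of $N$ monomers, and $f$ the adsorption free energy per monomer. Scaling theory describes the transition by one crossover exponent $\phi$:

$$
M\sim N^{\phi}\quad(\varepsilon=0),\qquad f\sim\varepsilon^{1/\phi},\quad M/N\sim\varepsilon^{1/\phi-1}\quad(\varepsilon>0).\tag{1.1}
$$

Whether one exponent suffices has been debated for Euclidean lattices on the basis of simulations [2].

In a poor solvent adsorption competes with collapse, and fractal lattices allow both to be treated by exact real space renormalization. Dhar and Vannimenus [3] found the collapse transition on the 4-simplex lattice. Bouchaud and Vannimenus [4] studied a uniform wall on the closely related three-dimensional gasket, where the globule has $\phi=\ln3/\ln4$.

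Kumar and Singh [5] replaced the wall by a second chain confined to the surface and obtained a phase diagram and crossover exponents. Živić [6] showed that their recursion needs one more partition function. The most complete treatment is that of Živić, Elezović-Hadžić and Milošević [7]. They found $\phi=0.5428$ for the swollen chain, and $\phi=0.6261$ and $0.6364$ at two fixed points of the globule. In [5–7] both chains are in equilibrium, the fixed point reached is identified numerically, and $\phi$ follows by linearization. This gives the first relation in (1.1). To our knowledge, neither the free energy exponent of the globule nor the case of frozen pinning sites has been treated.

In this article we prove that the other two relations in (1.1) fail for the globule. We find $f\asymp\varepsilon^\kappa$ and $M/N\asymp\varepsilon^{\kappa-1}$. With $m=(7-\sqrt5)/2$, the transition that has $1/\phi=\ln4/\ln m=1.597$ has

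$$
\kappa_{\rm annealed}=\frac{\ln2\,\ln3}{\ln m\,\ln(3/2)}=2.164,\qquad
\kappa_{\rm quenched}=\frac{\ln2}{\ln(m/2)}=3.966 .
$$

We also classify the annealed transition along the whole collapsed branch of the adsorption line. The cause of the failure is the interfacial tension of the globule, which the linearized recursion does not see. This tension is familiar from the wetting picture of adsorption in a poor solvent [8] and from Hamiltonian walks on simplex lattices [9]. For the quenched problem we borrow fractional moments from the theory of disordered pinning [10], and we tune the coupling scale by scale in the manner of Bleher and Sinai [11].

Section 2 defines the model and solves its recursion relations. Section 3 states and derives the results, and Section 4 summarizes them.

## 2. Model and its solution

**The lattice and the chains.** A cell of order $0$ is a site with four legs $0,1,2,3$. A cell of order $r+1$ consists of four subcells of order $r$, labelled in the same way. For $i\ne j$, leg $j$ of subcell $i$ is joined to leg $i$ of subcell $j$. Leg $i$ of subcell $i$ becomes leg $i$ of the cell. The infinite lattice is built by making each cell subcell $0$ of the next, and the site carrying leg $0$ is the origin. We call subcell $3$ the apex. The surface consists of the sites that lie in no apex. A strand joining two legs of a cell of order $r$ has between $2^r$ and $4^r$ sites, and the straight strand has $2^r$.

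The pinning chain $P_2$ is a self-avoiding walk on the surface. Its crossing weight obeys $H'=H^2+H^3$, and as in [5] we take it at the critical value $h=(\sqrt5-1)/2$. Put $k=h^2=1-h$. When $P_2$ crosses a cell, it uses two subcells with probability $h$ and three with probability $k$, and it crosses these independently by the same rule (compare [12]). This branching process has generating function and mean

$$
g(z)=hz^2+kz^3,\qquad m=g'(1)=2.38197.\tag{2.1}
$$

If $P_2$ enters by leg $0$ and leaves by leg $1$ or $2$ with equal probability, the laws at successive orders are consistent. They define an infinite chain starting at the origin. We write $\mathbb E$ for the average over it.

The floating chain $P_1$ is a self-avoiding walk from the origin with weight $x^Nu^{N_m}\omega^{N_s}t^{N_c}$, all parameters being positive. Here $N_m$ counts non-bonded pairs of its monomers within first-order cells, and $N_s$ counts the sites it shares with $P_2$. The number $N_c$ counts neighbouring pairs formed by a site of $P_2$ and a monomer of $P_1$ off the surface. The weight factorizes over first-order cells. References [5–7] distribute $\omega$ and $t$ within these cells somewhat differently, which changes only the initial values of the recursion.

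Let $\mathcal Z_N$ be the sum of $u^{N_m}\omega^{N_s}t^{N_c}$ over walks with $N$ monomers. With $x_c$ the bulk critical fugacity, defined below, the quenched and annealed free energies are

$$
f_N^q=\frac1N\ln \mathcal Z_N+\ln x_c,\qquad f_N^a=\frac1N\ln\mathbb E\mathcal Z_N+\ln x_c .\tag{2.2}
$$

The annealed ensemble is that of [5–7]. The letters $c,K$ denote positive constants that may change from line to line and may depend on $u,t$, but not on $r,N,\varepsilon$.

We say that there is a *transition at $\omega_c$ with exponent $\kappa$* if $f_N\to0$ for $\omega\le\omega_c$ and, for small $\varepsilon>0$,

$$
c\varepsilon^\kappa\le\liminf_N f_N\le\limsup_N f_N\le K\varepsilon^\kappa .\tag{2.3}
$$

Quenched statements hold almost surely. The function $f_N$ is convex in $\varepsilon$ with derivative $M/N$. Comparing its values at $0,\varepsilon,2\varepsilon$ therefore gives $M/N\asymp\varepsilon^{\kappa-1}$ for large $N$.

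**Recursion relations.** A cell containing no end of $P_1$ is empty, or is in one of six one-strand states, or is in one of three two-strand states. If $P_2$ does not visit the cell, the one-strand and two-strand partition functions obey [3]

$$
A'=A^2+2A^3+2A^4+4A^3B+6A^2B^2,\qquad B'=A^4+4A^3B+22B^4,\tag{2.4}
$$

with $A_1=x^2+2x^3u+2x^4u^3$ and $B_1=x^4u^4$. A prime denotes the next order.

A subcell can carry two strands only if its outer leg is used. We call the 22 terms $B^4$ *dense*. Label a two-strand state by the partner of leg $0$. For state $1$, the dense terms have subcell states

$$
\begin{gathered}
1112,\ 1113,\ 1121,\ 1122,\ 1131,\ 1133,\ 1211,\ 1223,\ 1311,\ 1323,\ 2111,\\
2132,\ 2211,\ 2233,\ 2312,\ 2313,\ 3111,\ 3132,\ 3221,\ 3231,\ 3311,\ 3322 .
\end{gathered}\tag{2.5}
$$

For a cell that $P_2$ crosses from leg $0$ to leg $1$, let $Z_r(\sigma)$ be the partition function of $P_1$ in state $\sigma$. Other crossings are equivalent by a permutation of $0,1,2$. These random functions are composed from the same configurations as (2.4), which have the following properties.

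- **(R1)** A one-strand function has 15 terms, each with at least two one-strand factors.
- **(R2)** A two-strand function has 27 terms, each with four non-empty subcells. Each of the five non-dense terms has at least three one-strand factors.
- **(R3)** Among the dense terms, each subcell takes all three two-strand states.
- **(R4)** The apex is never visited by $P_2$, and it is non-empty whenever $\sigma$ uses leg $3$.

Denote $\mathbb EZ_r(\sigma)$ by $C$ for $\sigma=01$, by $D$ for $02$ or $12$, by $J$ for $03$ or $13$, and by $E$ for $23$. Use $F$ for the two-strand state $01|23$ and $G$ for the other two. With $S=F+2G$,

$$
\begin{aligned}
C'&=g(C)+kD^2+R, & E'&=6hB^2E^2+2kBE^3+2kBJ^2S+R,\\
D'&=kD(C+D^2)+R, & F'&=\Phi+kBJ^2E+R,\\
J'&=2kBJ(ES+J^2)+R,\quad & G'&=\Psi+kBJ^2E+R,
\end{aligned}\tag{2.6}
$$

where

$$
\begin{aligned}
\Phi&=hB^2(6F^2+8FG+8G^2)+kB(2F^3+4F^2G+8FG^2+8G^3),\\
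\Psi&=hB^2(12FG+10G^2)+kB(6F^2G+10FG^2+6G^3).
\end{aligned}
$$

In each equation $R$ stands for all the terms containing a factor $A$. The displayed terms are those without such a factor: the apex is empty in $C',D'$ and carries two strands in the other four. The polynomials $\Phi,\Psi$ are read off from (2.5) and agree with the corresponding terms of [5]. Write $U=(C,D,J,E,F,G)$ and $W=\max(1,C,\dots,G)$. When $A,B\le1$ we have $0\le R\le27AW^3$.

Straight strands show that every non-empty partition function is at least $e^{-K2^r}$. A cell of type $C$ can have a subcell of any type except $E$, and a cell of type $D$ can have one of type $E$. Hence

$$
C_{r+2}\ge e^{-K2^r}\max U_r .\tag{2.7}
$$

**The globule in the bulk.** Let $x_c$ be the supremum of the $x$ for which the orbit of (2.4) is bounded, and put $b=22^{-1/3}$. The value $u_\theta=3.316$ is the one for which $(A_1,B_1)$ passes through the fixed point $\Theta=(\frac13,\frac13)$. We show that for $u>u_\theta$ and $x=x_c$,

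$$
A_r<\tfrac13<B_r\le b,\qquad A_r\le e^{-c2^r},\qquad b-B_r=O(e^{-c2^r}),\tag{2.8}
$$

and that for large $r$,

$$
A_r(x),\ B_r(x)\le e^{-c2^r}\quad\text{at }x=x_c\exp(-2^{-r}).\tag{2.9}
$$

An orbit is bounded exactly when $A_r\le1$ and $B_r\le b$ for all $r$. So the critical orbit is bounded. It does not tend to $0$, since the basin of $0$ is open. The map is increasing and its terms have degree at least two. Thus a point other than $\Theta$ flows to $0$ if it is componentwise at most $\Theta$, and to infinity if it is at least $\Theta$.

For $u>u_\theta$, the choice $xu=3^{-1/4}$ gives $A_1<\frac13=B_1$ and is subcritical. At $x_c$ we therefore have $A_1<\frac13<B_1$. In this region put $z=A/B<1$. Using $1<3B$ we get

$$
\frac{B'}B-\frac{A'}A\ge B^3(1-z)(22+7z-3z^2-z^3).
$$

So $z$ decreases, the orbit stays in the region, and $z\to0$. Now $A'\le15A^2$ gives the bound on $A_r$. Solving $\ln(B'/b)=4\ln(B/b)+O(A^3)$ backwards gives the bound on $b-B_r$. We also note that $3^{-1/4}<x_cu<1$, so that $A_1\le5/u$ and $A_r\le3bA_1$.

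The non-dense terms form a fraction $\pi_j\le15A_j^3<1$ of $B_{j+1}$. In a two-strand state each site is therefore occupied with probability at least

$$
\prod_{j\ge1}(1-\pi_j)>0.\tag{2.10}
$$

To prove (2.9), put $\varrho_j=B_j(x)/B_j(x_c)=\langle\exp(-2^{-r}N)\rangle$. For $j=\lceil r/2\rceil$, (2.10) and $N\le4^j$ give $\varrho_j\le1-c$. Also $\varrho_{j+1}\le\varrho_j^4+\pi_j$, so $\varrho_{j_1}\le\frac14$ for some $j_1=r/2+O(1)$. Iterating $2\varrho_{j+1}\le\max\{(2\varrho_j)^4,4\pi_j\}$ up to order $r$ gives (2.9), because $4^{r-j_1}\ge c2^r$.

**From one cell to the free energy.** Put $\delta=\ln(x_c/x)$. The following criteria hold for every $u$.

- **(a)** Suppose that for some $r\ge1$ and $0<s\le1$, the numbers $A_r^s$, $B_r^s$ and $\mathbb EZ_r(\sigma)^s$ ($\sigma$ non-empty) are at most $1/54$. Then $\limsup f^q_N\le\delta$. If $s=1$, also $\limsup f_N^a\le\delta$.
- **(b)** If $\mathbb E\ln Z_r(01)>0$ for some $r\ge1$, then $\liminf f^q_N\ge\delta$. If $C_r\ge1$, then $\liminf f^a_N\ge\delta$.
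- **(c)** In both ensembles $\liminf f_N\ge0$.

For (a), let $w_j$ be the largest of the listed numbers at order $j$. Use $(\sum a_i)^s\le\sum a_i^s$ and the independence of the subcells given the route of $P_2$. This gives $w_{j+1}\le27w_j^2$ for $j\ge r$, so $w_j$ is bounded. By Markov's inequality and the Borel–Cantelli lemma, for large $n$ all partition functions of all cells inside the origin cell of order $n$ are at most $K^n$.

Every walk of $N$ monomers lies in this cell when $n=\lceil\log_2N\rceil$. After removing the first-order cells that contain its ends, the rest splits into at most $6n$ cells. Summing over the position of the free end gives

$$
x^N\mathcal Z_N\le K4^n(1+9K^n)^{6n}=e^{o(N)}.
$$

For $s=1$ the same decomposition can be averaged, since the cells are independent given the legs that $P_2$ uses in them. This proves (a).

For (b), let $P_1$ follow $P_2$ through its successive cells of order $r$, using the same legs. The partition functions $Y_1,Y_2,\dots$ of these cells are independent copies of $Z_r(01)$, so $Y_1\cdots Y_j\ge1$ for large $j$. Choose the strands independently, with probabilities proportional to their weights, and stop in the first cell $j$ where the total length reaches $N$. The probabilities of the stopped walks sum to one, and $j\ge N4^{-r}$. Their total weight is therefore at least one for large $N$.

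Cutting these walks at $N$ monomers is boundedly many-to-one and changes weights by a bounded factor. Thus $x^N\mathcal Z_N$ is bounded below in $N$. The annealed proof is the same with averaged weights and $Y_i=C_r$.

For (c), take $x>x_c$. Then $A_r>1$ for some $r$. Otherwise $B_r$ would grow as $\exp(c4^r)$, and $A'\ge6A^2B^2$ with $A_r\ge e^{-K2^r}$ would give a contradiction. Apply the argument for (b) to the cells along the edge from leg $0$ towards leg $3$, only the first of which meets the surface. Then let $x\downarrow x_c$.

**The limits of the annealed recursion.** Let $p(z)=6hb^2z^2+2kbz^3$. Its positive fixed point is $E_0=1.2358$, and $\Lambda_E=p'(E_0)=2+2kbE_0^2=2.4163$.

*For $u>u_\theta$ and $x=x_c$, every bounded orbit of (2.6) converges geometrically, with limit*

$$
(C^*,0,0,E^*,F^*,F^*),\qquad C^*\in\{0,1\},\quad E^*\in\{0,E_0\},\quad F^*\in\{0,b\}.\tag{2.11}
$$

The normalization of [5–7] has an extra factor $h$. The values $hE_0=0.7637$ and $hb=0.2206$ are those tabulated in [7].

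We use an elementary fact about the maps $g$ and $p$. Each has an attracting fixed point $0$ and one positive fixed point, at which the slope exceeds $2$. A bounded non-negative sequence that obeys such a map up to geometrically small errors converges geometrically to one of the two. Indeed, its upper limit cannot exceed the positive fixed point, and a smaller lower limit leads into the basin of $0$. At the positive fixed point the rate follows by iterating backwards.

*The pair $C,D$.* Boundedness forces $C\le1$ at every order. Suppose that $k(C+D^2)\ge0.9$ at some order. Then $kD^2>0.51$, $kD'^2>0.41$, and $C'\ge hC^2-kC+0.9>0.84$. This gives $C''>g(0.84)+0.41>1$, which is impossible. So $D'\le0.9D+R$. Hence $D\to0$ geometrically, and the elementary fact applies to $C$.

*The function $J$.* Comparing coefficients in (2.6) gives

$$
S'\ge6hB^2S^2+2kBS^3+3kBJ^2E.
$$

Thus both $E$ and $S$ have upper limit at most $E_0$. Put $Y=\sqrt{ES}>0$ and $L=2kB(Y^2+J^2)$, so that $J'=LJ+R$. If $J\le1$ at a sufficiently large order, then $L<0.7$ from there on, and $J\to0$ geometrically.

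Otherwise $J>1$ at all large orders, and $J'=(1+o(1))LJ$. The Cauchy–Schwarz inequality and the boundedness of $Y$ give

$$
Y'/Y\ge6hB^2Y+2kBY^2+\sqrt6\,kBJ^2\ge(1+c)L .
$$

Then $J/Y\to0$, a contradiction. So $J\to0$ geometrically, and the elementary fact applies to $E$.

*The pair $F,G$.* Now $F'-\Phi$ and $G'-\Psi$ are non-negative and geometrically small. If $\max(F,G)$ has lower limit $0$, both tend to $0$ geometrically. Otherwise $\Phi\ge c$. We have

$$
\Phi-\Psi=(F-G)\big[hB^2(6F+2G)+2kB(F^2-G^2)\big],
$$

and $G$ times the absolute value of the bracket is at most $\Psi/2$. Therefore $|\Phi/\Psi-1|\le\frac12|F/G-1|$. Since $F'/G'\le(1+o(1))\Phi/\Psi$, the ratio $F/G$ stays bounded. So $G$ and $\Psi$ are bounded below, and $F/G\to1$ geometrically. Finally $G'/b=g(G/b)+O(e^{-cr})$, which proves (2.11).

**The linear regime.** Consider any of our polynomial recursions along an orbit that converges geometrically. Its Jacobians satisfy $\mathsf M_r=\mathsf M+O(e^{-cr})$. Suppose that $\mathsf M$ has norm $\Lambda>1$ in a weighted maximum norm. Raise the initial values by amounts of order $\varepsilon$, and let $\Delta_r$ be the change at order $r$. All coefficients are non-negative, so

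$$
\mathsf M_r\Delta_r\le\Delta_{r+1}\le\mathsf M_r\Delta_r+O(|\Delta_r|^2),
$$

the second inequality holding while $|\Delta_r|\le1$. Induction, with the product of the factors $1+Ke^{-cr}+K|\Delta_r|$ remaining bounded, gives a constant $c_0>0$ such that

$$
|\Delta_r|\le K\varepsilon\Lambda^r\quad\text{as long as }\varepsilon\Lambda^r\le c_0 .\tag{2.12}
$$

On a diagonal block of $\mathsf M$ that has a positive eigenvector with eigenvalue $\Lambda_1>1$, the first inequality gives

$$
\Delta_r\ge c\varepsilon\Lambda_1^r\quad\text{for all }r.\tag{2.13}
$$

At the points (2.11), $\mathsf M$ is block diagonal. The $C$ entry is $m$ if $C^*=1$, and the $E$ entry is $\Lambda_E$ if $E^*=E_0$. The $(F,G)$ block has row sums $m$ if $F^*=b$. These blocks vanish otherwise, and the $D$ and $J$ entries are less than one.

## 3. Results

### (I) The globule with an annealed pinning chain

*Let $u>u_\theta$ and $t>0$. Either the chain is adsorbed for every $\omega>0$, which requires $t>1$, or there is a transition at some $\omega_a$. At $\omega_a$ the orbit tends to a non-zero point (2.11), and the exponent is as follows.*

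- **(A)** *If $C^*=1$, then $\kappa=1$ and the transition is first order.*
- **(B)** *If $C^*=0$ and $E^*=E_0$, then $\kappa=\kappa(\Lambda_E)=2.129$.*
- **(C)** *If $C^*=E^*=0$, then $\kappa=\kappa(m)=2.164$.*

*Here*

$$
\kappa(\Lambda)=\frac{\ln2\,\ln3}{\ln\Lambda\,\ln(3/2)} .\tag{3.1}
$$

We first locate the threshold, working at $x=x_c$. Each equation in (2.6) contains the cube of its own variable with coefficient at least $1/4$. A component that exceeds $2$ therefore grows at least as $\exp(c3^r)$, and an orbit is bounded exactly when no component ever exceeds $2$.

Let $\omega_a$ be the supremum of the $\omega$ with bounded orbit, or $0$ if there are none. It is finite because $C_1\ge hx_c^2\omega^2$. For $t\le1$ it is at least $1$, by comparison with $A_r,B_r$.

For $\omega>\omega_a$, (2.7) gives $C_r>1$ at some order. This persists for slightly smaller $x$, so the chain is adsorbed by (b). For $\omega\le\omega_a$ the orbit is bounded. Replacing $x_c$ by $x_ce^{-\delta}$ multiplies each partition function by at most $e^{-\delta2^r}$, so (a) and (c) give $f_N^a\to0$.

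By (R1) and (R2), $v=\max(A,U)$ satisfies $v'\le27v^2$ when $v\le1$. Convergence to zero is thus an open condition on the parameters, and the limit at $\omega_a$ is not zero.

*Case (A).* Since $N_s\le N$, we have $\limsup f_N^a\le\varepsilon$. For the lower bound, Jensen's inequality gives

$$
\ln C_r(x_ce^{-\delta},\omega_ae^\varepsilon)\ge\ln C_r+\varepsilon\langle N_s\rangle-\delta\langle N\rangle,
$$

with the right side evaluated at $(x_c,\omega_a)$. Letting the perturbation in (2.13) tend to zero shows that $\langle N_s\rangle\ge cm^r$.

To bound $\langle N\rangle$, apply $x\partial_x$ to the equations for $C'$ and $D'$. The displayed terms have Jacobian $\mathrm{diag}(m,k)+O(e^{-cr})$. The remainders contribute $O(4^rA_r)$, because $N\le4^{r+1}$. Hence $\langle N\rangle\le Km^r$. If $\delta$ is a small multiple of $\varepsilon$, the right side above is positive for large $r$, and (b) applies.

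*Cases (B) and (C), upper bound.* Take $\Lambda=\Lambda_E$ or $m$ respectively, and $\omega=\omega_ae^\varepsilon$. Let $r_0$ be the largest order with $\varepsilon\Lambda^{r_0}\le c_0$. For a small constant $\gamma$, let $r$ be the largest order with $3^{r-r_0}\le\gamma2^r$. Then

$$
2^{-r}\asymp\varepsilon^{\kappa(\Lambda)} .\tag{3.2}
$$

By (2.12), $W_j$ is bounded up to order $r_0$. Since $W'\le27W^3$, we have $\ln W_j\le K3^{j-r_0}\le K\gamma2^j$ for $r_0\le j\le r$. If $\gamma$ is small, the remainders are thus at most $Ke^{-c2^j}$ at all orders $j\le r$, uniformly in $\varepsilon$.

The quantity $w=\max(C,D)$ obeys $w'\le2w^2+R$ when $w\le1$. Because $C^*=0$, it is as small as we wish at a large fixed order once $\varepsilon$ is small. It therefore stays below $1/54$ from that order up to order $r+1$.

Now lower $x$ to $x_c\exp(-2^{-r})$. By (R4) and (2.9), the functions $J,E,F,G$ at order $r+1$ are at most $27e^{-c2^r}W_r^3$. This tends to zero with $\varepsilon$ if $\gamma$ is small, and so do $A_{r+1}$ and $B_{r+1}$. Criterion (a) gives $\limsup f_N^a\le2^{-r}$.

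*Cases (B) and (C), lower bound.* At $x=x_c$ put $z=E/E_0$ in case (B) and $z=\min(F,G)/b$ in case (C). By (2.13), $z\ge1+c$ at order $r_0$. Since $z'\ge(B/b)^2z^2$ for $z\ge1$, a component of $U$ exceeds $3$ within a bounded number of further steps. From then on it is at least $\exp(c3^{j-r_0})$ at order $j$. By (2.7) and $N\le4^{j+2}$,

$$
\ln C_{j+2}(x_ce^{-\delta})\ge c3^{j-r_0}-K2^j-\delta4^{j+2}.
$$

Take $\delta=2^{-j}$, with $j$ exceeding $r$ by a large constant. The right side is positive, so (b) gives $\liminf f_N^a\ge c2^{-r}$. With (3.2), this proves (I).

### (II) Location of the cases on the adsorption line

*For each $u>u_\theta$, case (C) holds for all $t$ near $1$, and $\omega_a=1$ at $t=1$. For large $u$, case (C) holds for $u^{-1/4}\le t\le u^{1/4}$, and case (A) holds whenever $ut$ is below a small absolute constant.*

Along a bounded orbit, $v=\max(A,C,D,J,E)$ obeys $v'\le60v^2$ by (R1). So case (C) holds if, at $\omega_a$, $v<1/60$ at some order.

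At $\omega=t=1$ we have $U=(A,A,A,A,B,B)$, whose limit is that of case (C). By (2.13), an orbit with a non-zero limit becomes unbounded under any increase of $\omega$. Thus at $t=1$ the orbit is unbounded for $\omega>1$ and tends to zero for $\omega<1$. Both properties are open, so $\omega_a\to1$ as $t\to1$. The inequality $v<1/60$ at a large fixed order therefore persists near $t=1$.

For large $u$ we use $F_1=G_1=B_1g(\omega t)$. Boundedness bounds $\omega t$ by an absolute constant. The first-order one-strand weights are at most $A_1\max(1,\omega)^3\max(1,t)^3$, which is then $O(u^{-1/4})$ in the stated range. For small $\omega t$ all six initial values are small, so $\omega_a>0$. This gives case (C).

Finally, $C_1\le1$ implies $\omega_a\le2u$. The apex is occupied in the states $J,E,F,G$, so their initial values are at most $(2ut)^2$ when $2ut\le1$. Their maximum $w$ obeys $w'\le27w^2+O(1/u)$ while $w\le1$, and so it stays small. Hence $E^*=F^*=0$, and $C^*$ must be $1$.

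### (III) The globule with a quenched pinning chain

*For each $u>u_\theta$ there is $\tau(u)>0$ such that, for $|\ln t|\le\tau(u)$, the quenched model has a transition at a non-random $\omega_q$ with*

$$
\kappa=\frac{\ln2}{\ln(m/2)}=3.966 .\tag{3.3}
$$

*For large $u$ one may take $\tau(u)$ proportional to $\ln u$. At $t=1$, $\omega_q=\omega_a=1$.*

In particular, (3.3) holds for any given $t>0$ once $u$ is large enough.

We work at $x=x_c$. Let $y_r^+$ and $y_r^-$ be the largest and smallest values of $\ln(Z_r(\sigma)/b)$ over the two-strand states. Let $V_r$ be the largest of $A_r$ and the six one-strand functions. Split each two-strand function of order $r+1$ into its dense part $Z^{\rm d}$ and its non-dense part $Z^{\rm n}$. Let $T$ be the largest of the three ratios $Z^{\rm n}/Z^{\rm d}$.

Number the two or three subcells crossed by $P_2$ as $i=1,2,\dots$, and let $y_{(i)}^\pm$ be their values of $y_r^\pm$. Since $e^{-1/2}<B_r/b\le1$,

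$$
\sum_iy_{(i)}^--1\le\ln(Z^{\rm d}/b)\le\sum_iy_{(i)}^+ .\tag{3.4}
$$

By (R3), each dense sum contains a term in which the first of these subcells takes its best state. Therefore

$$
y_{r+1}^+-y_{r+1}^-\le\ln22+\sum_{i\ge2}(y_{(i)}^+-y_{(i)}^-)+\ln(1+T).\tag{3.5}
$$

Fix a small absolute constant $\eta$. Choose a starting order $\ell$ and a number $0<s\le\eta^3$, and put $s_r=s(3/5)^{r-\ell}$. With $\psi(y)=e^y-1-y$, define

$$
\begin{aligned}
\mu_r&=s_r\mathbb Ey_r^-, & d_r&=s_r\mathbb E(y_r^+-y_r^-),\\
v_r&=\mathbb EV_r^{s_r},\qquad & Q_r&=\mathbb E\big[\psi(s_ry_r^+)+\psi(-s_ry_r^-)\big].
\end{aligned}
$$

Call order $r$ *controlled* if $Q_r\le\eta$, $d_r\le\eta^2$ and $v_r\le\eta^5$.

**Step 1: one iteration.** Suppose that order $r$ is controlled and $|\mu_r|\le\eta$. We show that order $r+1$ is controlled and that

$$
v_{r+1}\le(420v_r^2)^{3/5},\qquad \mathbb ET^{s_r/2}\le v_r,\qquad \big|\mu_{r+1}-\tfrac{3m}5\mu_r\big|\le2\eta^2 .\tag{3.6}
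$$

The hypotheses give $\mathbb Ee^{s_ry_r^+}\le2$ and $\mathbb Ee^{-s_ry_r^-}\le2$. By (R1), $\mathbb EV_{r+1}^{s_r}\le7\cdot15\cdot4\,v_r^2$. Jensen's inequality then gives the first bound in (3.6), and with it $v_{r+1}\le\eta^5$.

By (R2) and (3.4),

$$
\mathbb E\max(Z^{\rm n}/b)^{s_r}\le90v_r^3,\qquad \mathbb E\max(Z^{\rm d}/b)^{-s_r}\le10 .
$$

The Cauchy–Schwarz inequality gives the second bound in (3.6). Since $\frac{s_r}2\ln(1+T)\le T^{s_r/2}$, it follows that $s_r\mathbb E\ln(1+T)\le2v_r$. Averaging (3.4) now gives the third bound, because $3m/5<1.43$. Averaging (3.5) gives

$$
d_{r+1}\le\tfrac35(m-1)\eta^2+O(\eta^3)\le\eta^2 .
$$

It remains to bound $Q_{r+1}$. For $y\ge z$,

$$
\psi(\tfrac35y)+\psi(-\tfrac35z)\le\tfrac9{25}\big[\psi(y)+\psi(-z)\big].\tag{3.7}
$$

To see this, put $\chi(y)=\psi(y)-\frac{25}9\psi(\frac35y)$. Convexity of the exponential gives $\chi'\ge0$, and the power series gives $\chi(z)+\chi(-z)\ge0$. So $\chi(y)+\chi(-z)\ge0$.

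Put $\alpha^\pm=\mathbb E\exp(\pm s_{r+1}y_r^\pm)-1$. By (3.7), $\alpha^\pm=O(\eta)$ and $\alpha^++\alpha^-\le\frac9{25}\eta+\eta^2$. Independence, (3.4) and the bound on $Z^{\rm n}$ give

$$
\mathbb E\exp(\pm s_{r+1}y_{r+1}^\pm)\le g(1+\alpha^\pm)+O(\eta^3).
$$

Adding the two inequalities yields $Q_{r+1}\le\frac{9m}{25}\eta+O(\eta^2)\le\eta$, since $9m/25<0.86$.

**Step 2: properties of a critical point.** Among parameters for which order $\ell$ is controlled, call $(\omega,t)$ *critical* if $|\mu_r|\le\eta$ for all $r\ge\ell$. At such a point (3.6) gives $420^3v_{r+1}\le(420^3v_r)^{6/5}$. As $s_r2^r\asymp(6/5)^r$,

$$
v_r\le\exp(-cs_r2^r).\tag{3.8}
$$

Let $\mathcal N_r$ be the smallest thermal mean of $N_s$ over the two-strand states. The non-dense terms have probability at most $\min(1,T)\le T^{s_r/2}$, and a cell of order $r+1$ has $3^{r+1}$ surface sites. Hence

$$
\mathbb E\mathcal N_{r+1}\ge m\,\mathbb E\mathcal N_r-3^{r+1}v_r .
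$$

Also $\mathcal N_r\ge1$, because both chains contain the site at leg $0$. By (3.8), $\sum_{r\ge j}(3/m)^{r+1}v_r<\frac12m^{-j}$ for large $j$. Iterating from such a $j$ gives $\mathbb E\mathcal N_r\ge cm^r$. Jensen's inequality then gives

$$
\mathbb Ey_r^-(\omega e^\varepsilon)\ge c\varepsilon m^r-\eta/s_r\qquad(\varepsilon>0).\tag{3.9}
$$

Since $s_rm^r\to\infty$, each $t$ has at most one critical $\omega$.

**Step 3: existence of a critical point.** At a non-critical point, $\mu_r$ first leaves $[-\eta,\eta]$ either upwards or downwards. By (3.6), once $\mu_r\le-\eta/2$ it decreases until it leaves. An upward exit is therefore preceded only by values above $-\eta/2$, and it persists under small changes of the parameters. The same holds for a downward exit. So an interval of $\omega$ on which order $\ell$ is controlled, and whose ends exit in opposite directions, contains a critical value $\omega_q$.

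For fixed $u$, take $s=\eta^3$ and choose $\ell$ with $A_\ell^s<\eta^5$. Order $\ell$ is then controlled near $\omega=t=1$. That point is critical, since there $y_r^\pm=\ln(B_r/b)$. By uniqueness and the monotonicity of $\mu_r$ in $\omega$, at $t=1$ a slightly larger $\omega$ exits upwards and a slightly smaller one exits downwards. These two exits persist for $t$ near $1$.

For large $u$, take $\ell=1$ and $s=K_1/\ln u$, with $K_1$ a large absolute constant. Here $y_1^\pm=n\ln(\omega t)+\ln(B_1/b)$, where $n\in\{2,3\}$ is the number of sites of $P_2$ in the cell. Let $s|\ln t|\le1$, and consider the interval $s|\ln(\omega t)|\le\eta$. On it $d_1=0$, $Q_1=O(\eta^2)$ and $v_1=O(e^{-K_1})$, with absolute constants, so order $1$ is controlled. At its ends $\mu_1=\pm m\eta+O(\eta^3)$, which gives opposite exits. Thus we may take $\tau(u)=(\ln u)/K_1$.

**Step 4: the exponent.** Let $\omega=\omega_qe^\varepsilon$. For the lower bound, keep one term of $Z_{r+1}(01)$ with two strands in each of the subcells $0$ and $1$. Its other two factors are at least $e^{-K2^r}$. At $x=x_c\exp(-2^{-r})$, (3.9) and $N\le4^{r+1}$ give

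$$
\mathbb E\ln Z_{r+1}(01)\ge c\varepsilon m^r-K2^r .
$$

Apply (b) at the first order where this is positive. There $2^{-r}\asymp\varepsilon^{\ln2/\ln(m/2)}$, which is the required lower bound.

For the upper bound, let $n_r$ be the number of sites of $P_2$ in a crossed cell. Applying (2.12) to $g$ gives $\mathbb E\exp(c_1n_r/m^r)\le2$ for all $r$ and some $c_1>0$. Put $\hat s=K_22^{-r}$, with $K_2$ large, and take the largest $r$ with $2\hat s\varepsilon m^r\le c_1$. For small $\varepsilon$ we have $2\hat s\le s_r$. Since $Z_r(\sigma;\omega)\le e^{\varepsilon n_r}Z_r(\sigma;\omega_q)$, the Cauchy–Schwarz and Jensen inequalities give

$$
\mathbb EZ_r(\sigma;\omega)^{\hat s}\le\sqrt2\,\big[\mathbb EZ_r(\sigma;\omega_q)^{s_r}\big]^{\hat s/s_r}.
$$

This is at most $2$ for two strands. By (3.8) it is at most $\sqrt2e^{-cK_2}$ for one strand.

Lower $x$ to $x_c\exp(-2^{-r})$. Then $A_r^{\hat s},B_r^{\hat s}\le e^{-cK_2}$ by (2.9). Every term at order $r+1$ contains a one-strand factor or a non-empty apex. All moments of order $\hat s$ are thus below $1/54$ if $K_2$ is large, and (a) gives

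$$
\limsup f_N^q\le2^{-r}\asymp\varepsilon^{\ln2/\ln(m/2)} .
$$

Monotonicity in $\omega$ and (c) give $f_N^q\to0$ for $\omega\le\omega_q$. This proves (III).

### (IV) The swollen chain and the $\theta$-point

*For $u\le u_\theta$ and $t=1$, both ensembles have a transition at $\omega=1$ with $\kappa=1/\phi=\ln\lambda/\ln\Lambda$. Here $\lambda$ and $\Lambda$ are the largest eigenvalues of (2.4) and (2.6), linearized at the limit of the critical orbit with $\omega=1$.*

At $u_\theta$ the bulk orbit is constant and $\lambda=100/27$. For $u<u_\theta$ we use the result of [3] that the critical orbit tends to the hyperbolic fixed point $(0.4294,0.04998)$, where $\lambda=2.7965$. The convergence is then geometric.

The Jacobian of (2.6) is irreducible at these points. Type $C$ leads to every type, as in (2.7). Conversely, every type can have a subcell of type $C$, except $E$, which can have one of type $D$. In the swollen case $\Lambda=1.7475$ [6]. At $\Theta$ the dense terms alone give $\Lambda\ge22m/27>1$. By (2.12) and (2.13), at $\omega=1$ and $x=x_c$,

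$$
\mathbb E\langle N_s\rangle\asymp\Lambda^r,\qquad\langle N\rangle\asymp\lambda^r,\qquad\langle N^2\rangle\le K\lambda^{2r}.
$$

The last bound holds because (2.12) bounds an exponential moment of $N/\lambda^r$.

Jensen's inequality gives $\mathbb E\ln Z_r(01)\ge-K+c\varepsilon\Lambda^r-K\delta\lambda^r$. This is positive when $\delta=\lambda^{-r}$ and $\varepsilon\Lambda^r$ is a large constant. Then also $C_r>1$, and (b) gives both lower bounds.

For the upper bounds, take the largest $r$ with $2\varepsilon\Lambda^r\le c_0$. The Cauchy–Schwarz inequality and (2.12) give

$$
\max U_r(x_ce^{-\delta},e^\varepsilon)^2\le K\max(A_r,B_r)(x_ce^{-2\delta}).
$$

Let $\delta$ be a small multiple of $\lambda^{-(r-i)}$. By the moment bounds, replacing $x_c$ by $x_ce^{-2\delta}$ multiplies $A_{r-i}$ and $B_{r-i}$ by at most $1-c$. At order $r$ the factor is at most $(1-c)^{2^i}$. For a large fixed $i$, (a) applies with $s=1$ and $\delta\asymp\varepsilon^{1/\phi}$. Monotonicity and (c) again cover $\omega\le1$.

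### (V) The globule at a uniform wall

*If every surface site is a pinning site, $u>u_\theta$ and $t=1$, the transition is at $\omega=1$ and has $\kappa=\ln2/\ln(3/2)=1.710$.*

Criteria (a)–(c) still hold, with the cells in (b) taken along an edge of the surface. At $x=x_c\exp(-2^{-r})$, (2.9) gives $\ln Z_r(\sigma)\le\varepsilon3^r-c2^r$. The term used in Step 4, together with (2.10) and Jensen's inequality, gives $\ln Z_{r+1}(01)\ge c\varepsilon3^r-K2^r$. Both bounds change sign where $(3/2)^r\asymp1/\varepsilon$, and the result follows.

## 4. Conclusions

For the continuous transitions of the globule, the exponents compare with the scaling prediction (1.1) as follows.

| Pinning sites | Prediction $1/\phi$ | Exponent $\kappa$ |
|---|---|---|
| Annealed chain, case (B) | 1.571 | 2.129 |
| Annealed chain, case (C) | 1.597 | 2.164 |
| Quenched chain | 1.597 | 3.966 |
| Uniform wall | 1.262 | 1.710 |

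The values of $\phi$ in [4,7] still count the contacts at threshold, but they do not give the free energy. Scaling theory selects the order $r_0$ at which the contact energy $\varepsilon m^{r_0}$ is about one. A globule can spread along the substrate only by forming droplets joined by single strands, and a droplet of order $r$ costs a free energy proportional to $2^r$. Adsorption is therefore decided at the much larger order where the contact energy pays this cost.

A frozen chain supplies a contact energy $\varepsilon m^r$. A mobile chain can thicken under the droplet beyond order $r_0$ and supplies $3^{r-r_0}$. This is why, at $t=1$, the two ensembles share a threshold but have different exponents. For the swollen chain and at the $\theta$-point a single strand has bounded cost, and at $t=1$ both ensembles have the free energy exponent $1/\phi$.

Some questions remain open. The quenched globule is solved only for $|\ln t|\le\tau(u)$, and the quenched swollen and $\theta$ chains only for $t=1$. The annealed classification covers every $t>0$, but we have not located the boundaries between its cases, nor decided whether case (B) is reached from the present initial values.
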